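\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\head}[1]{\bigskip\noindent\textit{#1}:}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The spectrum of a surface-disordered waveguide\\ at arbitrary roughness slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the spectrum shift of a planar waveguide whose soft wall has Gaussian
roughness of small height $\zeta$ and arbitrary slope $\zeta/R_c$. We prove
that the field is that of a smooth guide with the wall displaced by a length
$\ell$, over distances of order $[\zeta^2(R_c+\zeta)]^{-1}$ up to logarithms
(in units of the width). An exact formula gives $\ell$ as the mean of a
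supremum along a Brownian path. The shift is linear in $\zeta$ at fixed slope
and is $o(\zeta)$ at fixed $R_c$. For a self-affine wall with exponent $H<1/2$
it is proportional to $\zeta^{1/(1-H)}$. For steep walls
$\ell\simeq\zeta\sqrt{2\ln(\zeta/R_c)}$, and we obtain the next two terms.
\end{abstract}

A guided wave meets the walls many times, so even low roughness changes its
wavenumber and damps its coherent part. The classical theory of these
effects~\cite{BF} is an expansion in the r.m.s.\ height $\zeta$ and requires
gentle slopes. Later work added scattering by the squared gradient of the
profile~\cite{IMR}. Alonso, Borcea and Garnier~\cite{ABG} gave a mathematical
treatment for bounded, twice differentiable profiles in a limit where heights
and slopes vanish together.

Makarov and Moroz~\cite{MM} sought to remove the restriction on slopes. They
kept the quadratic term of the self-energy in an exact scattering operator,
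and found for $k\zeta\ll1$ that the wavenumber
$k_n=\sqrt{k^2-(\pi n/d)^2}$ in a guide of width $d$ acquires the real shift
\begin{equation}
\gamma_n\sim\zeta\,(\pi n/d)^2/(k_nd).
\label{MMlaw}
\end{equation}
This order-of-magnitude law does not contain the correlation length $R_c$, and
it implies a square-root singularity in $\zeta^2$.

A separate line of work replaces a rough wall by a displaced flat one. For the
Laplace equation the displacement has been calculated to second order and
numerically~\cite{VR,BP}. Braginsky and Entin~\cite{BE} obtained the
replacement for long waves by conformal mapping, allowing non-smooth walls.
Error estimates in random geometries are known for viscous flow~\cite{BG} and
for scattering by a random coating on an absorbing plane~\cite{BFG}. The idea
of a displaced wall is thus not ours. To obtain a spectrum from it, one must
know the displacement, and must control the error that accumulates over a very
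large number of reflections.

In this Letter we do both. The error bound is uniform in the slope and allows
nowhere differentiable walls. To our knowledge this bound, the exact formula
for the displacement, and its sharp asymptotics beyond second order are new.
They supply the sign and the coefficient of Eq.~(\ref{MMlaw}) at fixed slope.
They also show that this law fails as $\zeta\to0$ at fixed $R_c$.

We take $d=1$. The guide is the open set $\xi(x)<z<1$, where
$\xi(x)=\zeta\eta(x/R_c)$ and $\eta$ is a centered stationary Gaussian process.
Its correlator $\W(x)=\av{\eta(x)\eta(0)}$ satisfies
\begin{equation}
\W(x)=1-|x|^{2H}+o(|x|^{2H})\quad(x\to0),\qquad |\W(x)|\le\W_*(|x|),
\label{W}
\end{equation}
with $0<H\le1$ and $\W_*$ non-increasing and integrable. Examples are
$e^{-x^2}$ and $e^{-|x|}$. We write $\|Y\|_q=\av{|Y|^q}^{1/q}$, while
$\|\cdot\|$ is the spatial $L^2$ norm or the operator norm. Put
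$\eta_0(x)=\eta(x)-\eta(0)$ and $\varrho(t)=\min\{t^H,\ln^{1/2}(2+t)\}$. The
Dudley and Borell inequalities~\cite{Gauss} show that $\eta$ is continuous and
\begin{equation}
\Big\|\max_{|x|\le t}|\eta_0|\Big\|_q\le C_q\varrho(t),\qquad
\Pr\Big(\max_{[0,1]}|\eta|>t\Big)\le Ce^{-t^2/4}.
\label{max}
\end{equation}

The source $J$ is deterministic, has $\|J\|=1$, and is supported in
$[-1,1]\times[0,1]$. The field is the square-integrable solution of
\begin{equation}
(-\Delta-\lambda)u=J,\qquad\lambda=k^2+i\alpha,
\label{Helm}
\end{equation}
that vanishes on the walls. The absorption $\alpha>0$ sets the distance
$1/\alpha$ over which the wave is observed. We write $u_b$ for the field when
the lower wall is the line $z=b$. All fields are extended by zero.

The displacement is defined by an auxiliary path $(X_t,Z_t)$, $t\in\mathbb R$,
independent of the wall. Here $X$ is a two-sided Brownian motion, $Z$ is the
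modulus of an independent two-sided three-dimensional Brownian motion (a Bessel
process), and $X_0=Z_0=0$. Let $m(x)=\min\{Z_t:X_t=x\}$ be the lower envelope
of the path. For $c>0$ the function $m(cx)/c$ has the same law as $m(x)$.
Define $S[f]=\sup_x[f(x)-m(x)]$ and
\begin{equation}
\ell=\av{S[\xi]}=\zeta F(s),\qquad
F(s)=\Big\langle\sup_x\,[\eta(x)-m(x)/s]\Big\rangle,\qquad s=\zeta/R_c.
\label{ell}
\end{equation}
In words, the path is lowered rigidly until it touches the wall, and $\ell$ is
the mean height of its lowest point.

\begin{theorem}\label{T1}
Fix $\W$ and $k>\pi$, with $k/\pi$ not an integer. Set
\[
\Lambda=\ln(1/\zeta+1/R_c),\qquad\epsilon=\zeta^2(R_c+\zeta)\Lambda^6.
\]
There are $\zeta_0>0$ and $C$ such that, for all $\zeta\le\zeta_0$, all $R_c>0$
and all $\alpha$ with $\epsilon\le\alpha\le\zeta$,
\begin{equation}
\av{\|u-u_\ell\|^2}\le C\epsilon/\alpha^2.
\label{main}
\end{equation}
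\end{theorem}

A source that excites a propagating mode has $\|u_\ell\|^2$ of order
$1/\alpha$. The relative mean-square error is then $O(\epsilon/\alpha)$. Below,
$C$ and $c$ denote positive constants depending only on $k$ and $\W$.

\head{The displaced wall}
We first show why Eq.~(\ref{ell}) is the right length. Let $f$ be a continuous
profile with $|f|\le h$. Let $z_{\rm hit}$ be the height at which a planar
Brownian motion from $(x,z)$ first hits the graph of $f$. The function
$U(x,z)=z-\mathsf E z_{\rm hit}$, where $\mathsf E$ averages over this motion,
is harmonic above the graph and vanishes on it. We put $U=0$ below the graph.

\begin{lemma}\label{L1}
If $f$ is stationary and $|f|\le h$, then $\av{U(x,z)}=z-\av{S[f]}$ for $z>h$.
\end{lemma}

\pf Condition the Brownian motion to stay above the level $-h$, by the Doob
transform with the function $z+h$. The conditioned path hits the graph with
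probability $(\mathsf Ez_{\rm hit}+h)/(z+h)$. It therefore avoids the graph
with probability $U/(z+h)$.

Its height above $-h$ is a three-dimensional Bessel process. By Williams'
decomposition and time reversal theorems~\cite{Williams}, the lowest height $y$
of the path is uniform on $(-h,z)$. Given $y$, the heights above $y$ read
forward and backward from the minimum are independent Bessel processes from
zero. The backward one is stopped at its last visit to $z-y$. We may continue
it forever, since the added part lies above $z>h$. The horizontal motion is
independent of the vertical one, and stationarity lets us move the lowest point
to $x=0$. Hence
\[
\av U=\int_{-h}^z\Pr(S[f]<y)\,dy=z-\av{S[f]},
\]
because $|S[f]|\le h$. \qed

Rooting a Brownian path at an extreme point is a device familiar from the
theory of Brownian loops~\cite{LW}. We next estimate how close our path comes
to the axis. For an interval $I$, let $m_I=\min_Im$, and let $I^\delta$ be the
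closed $\delta$-neighborhood of $I$.

\begin{lemma}\label{L2}
If $0\notin I^\delta$, then for $y>0$
\begin{equation}
\Pr(m_I\le y)\le\frac{2y}\pi\Big(1+\frac{2y}\delta\Big)
\int_{I^\delta}\frac{dx}{x^2}.
\label{up}
\end{equation}
If $g$ is continuous, $r>0$ and $A=\{|x|\ge r,\ 0<z\le g(x)\}$, then
\begin{equation}
\Pr(\text{the path meets }A)\ge
1-\exp\Big(-\frac2\pi\int_A\frac{dx\,dz}{x^2+z^2}\Big).
\label{low}
\end{equation}
\end{lemma}

\pf Let $\omega(x,z)$ be the harmonic measure of $I^\delta$ in the upper
half-plane. Along either half of the path, $\omega/z$ is a positive local
martingale with initial value $\pi^{-1}\int_{I^\delta}x^{-2}dx$. On
$I\times(0,y]$ we have
$\omega\ge(2/\pi)\arctan(\delta/y)\ge(1+2y/\delta)^{-1}$. The maximal
inequality gives Eq.~(\ref{up}).

For Eq.~(\ref{low}) we may cut $A$ off at a large $|x|$. Let $\varphi$ map the
half-plane without $A$ conformally onto the half-plane, fixing $0$ and
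$\infty$, with unit derivative at $\infty$. Each half of the path avoids $A$
with probability $\varphi'(0)$~\cite{Virag}. Now use Ahlfors' length--area
argument. In the complement of $A$, the extremal distance between semicircles
of radii $e^{-t/2}$ and $e^{t/2}$ is $[t-\ln\varphi'(0)]/\pi+o(1)$ as
$t\to\infty$. The metric $(x^2+z^2)^{-1/2}$ bounds it below by
$t^2/(\pi t-\sigma)\ge t/\pi+\sigma/\pi^2$, where $\sigma$ is the integral in
Eq.~(\ref{low}). So $\varphi'(0)\le e^{-\sigma/\pi}$. The two halves are
independent. \qed

For $I=\pm[t,2t]$, Eq.~(\ref{up}) and the trivial bound $1$ give
$\Pr(m_I\le y)\le Cy/t$. Thus $\av{(y-m_I)_+}\le Cy^2/t$. Let $S_r[f]$ be the
supremum restricted to $|x|\le r$. Since $S_r[f]\ge f(0)$, summation over
dyadic intervals gives
\begin{equation}
0\le\av{S[f]-S_r[f]}\le C\sum_{j\ge1}\frac1{2^jr}
\Big\langle\max_{|x|\le2^jr}|f(x)-f(0)|^2\Big\rangle .
\label{tail}
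\end{equation}
In particular $\ell$ is finite.

\head{Fluctuations of the static field}
To prove Theorem~\ref{T1}, set
\[
h=7\zeta\sqrt\Lambda,\qquad\epsilon_0=h^2(R_c+h),\qquad L=C_1\Lambda/\alpha,
\]
where $C_1$ is a large constant fixed below. The hypotheses imply
\begin{equation}
h\le7\zeta^{5/6},\quad\alpha\ge\epsilon\ge e^{-3\Lambda},\quad
\epsilon_0\le C\epsilon\Lambda^{-9/2},\quad h^2\le L\epsilon_0\le1
\label{par}
\end{equation}
for small $\zeta_0$. Let $f$ be $\xi$ clipped to $[-h,h]$, and let
$a=\av{S[f]}$. Apply Eq.~(\ref{tail}) to $\xi$ and $f$ with $r=e^{6\Lambda}$.
By Eq.~(\ref{max}), both tails are $O(\Lambda e^{-6\Lambda})$, while
$\av{\max_{|x|\le r}|\xi-f|}\le C(1+r/R_c)e^{-49\Lambda/4}$. The same union
bound applies on $[-L,L]$, and we obtain
\begin{equation}
|a-\ell|\le Ce^{-5\Lambda},\qquad
\Pr(\xi\not\equiv f\text{ on }[-L,L])\le Ce^{-5\Lambda}.
\label{clip}
\end{equation}

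We work in the strip $-h<z<1$. Let $K$ be the inverse of the Dirichlet operator
$-\Delta$ in $f<z<1$, extended by zero. Let $K_b$ be the same operator for a
flat wall at height $b$. By the maximum principle, the kernels of $K$ and $K_a$
lie between those of $K_h$ and $K_{-h}$. For $\theta=0,\pm1$, solving an
ordinary differential equation gives
\begin{equation}
K_{-h}e^{\theta x}\le C(z+h)e^{\theta x},\qquad
|(K_b-K_{b'})e^{\theta x}|\le C|b-b'|e^{\theta x}
\label{flat}
\end{equation}
for small $b,b'$. Schur's test then shows that $\|K-K_a\|\le Ch$ and
$\|K_b-K_{b'}\|\le C|b-b'|$, and that $e^{\pm x}K_{-h}e^{\mp x}$ is bounded.

Write $U=z-a-w$. Then $w$ is stationary in $x$ and harmonic above the wall,
and $|w|\le2h$. Lemma~\ref{L1} says that $\av w=0$ for $z>h$. Let $\chi$ be the
indicator of $|x|\le L$.

\begin{lemma}\label{L3}
Let $Y=\int g_1Kg_2\,dx\,dz$ with deterministic $|g_1|\le\chi$ and $|g_2|\le1$.
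For $q\ge2$ and $z\ge4h$,
\[
\|w(x,z)\|_q^2\le\frac{Cq\epsilon_0}{\Lambda z},\qquad
\|Y-\av Y\|_q^2\le\frac{Cq\epsilon_0L}\Lambda .
\]
\end{lemma}

\pf We bound the response to a local change of the wall and then use
concentration, as is usual in stochastic homogenization~\cite{GO}. Suppose
first that the wall is smooth. Let $I_j=[jh,(j+1)h]$ and
$Q_j=I_j^h\times[-h,2h]$. If a real function $g$ vanishes on the wall and
$\vartheta$ is a cutoff, the divergence theorem gives Rellich's identity
\[
\int_{\rm wall}\vartheta|\partial_ng|^2dx=
\int\big[\vartheta_z|\nabla g|^2
-2g_z(\nabla\vartheta\cdot\nabla g+\vartheta\Delta g)\big]dx\,dz .
\]
Take a cutoff on the scale $h$ and apply Caccioppoli's inequality. This yields
\begin{equation}
\int_{I_j}|\partial_ng|^2dx\le
Ch^{-1}\sup_{Q_j}|g|^2+Ch^3\sup_{Q_j}|\Delta g|^2,
\label{Rel}
\end{equation}
with suprema taken above the wall. The measure on the left is $dx$ rather than
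arc length, and the constant does not depend on the slope.

Hadamard's formulas for a variation $\delta f$ read
\[
\delta w(x,z)=\int\partial_nG\,\partial_nU\,\delta f\,dx',\qquad
\delta Y=-\int\partial_n(Kg_1)\,\partial_n(Kg_2)\,\delta f\,dx'.
\]
Here $G$ is the Green's function of the whole region above the wall, with pole
at $(x,z)$. On $Q_j$ we have $|U|,|Kg_2|\le Ch$. Comparison with the half-plane
above $-h$ gives $G\le Ch\omega_j$ there, with $\omega_j=z/[(x-jh)^2+z^2]$.
Equation~(\ref{flat}) gives $|Kg_1|\le Ch\omega_j$ and $|g_1|\le C\omega_j$,
now with $\omega_j=\min\{1,e^{L-|jh|}\}$. Use Eq.~(\ref{Rel}) and integrate
along the segment joining two profiles $f_0,f_1$ bounded by $h$. The change in
$w$ or $Y$ is at most
\begin{equation}
C\sum_jh\omega_j\max_{I_j}|f_1-f_0|.
\label{sens}
\end{equation}
This extends to continuous profiles by locally uniform approximation. Indeed,
Brownian exit times converge, because a planar Brownian motion that touches a
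graph immediately hits the vertical ray beneath that point.

Shift $\xi$ by a function $\phi$ of Cameron--Martin norm $t$. Clipping does not
increase differences. For any signs and any points $x_j\in I_j$,
Eq.~(\ref{W}) gives
\[
\Big|\sum_j\pm h\omega_j\phi(x_j)\Big|^2
\le t^2\,{\rm Var}\sum_j\pm h\omega_j\xi(x_j)
\le Ct^2\zeta^2(R_c+h)\sum_jh\omega_j^2 .
\]
The last sum is $O(1/z)$ for $w$ and $O(L)$ for $Y$, and
$\zeta^2(R_c+h)\le\epsilon_0/\Lambda$. A functional that is $A$-Lipschitz along
Cameron--Martin shifts deviates from its mean by at most $CA\sqrt q$ in
$\|\cdot\|_q$~\cite{Gauss}. This proves both bounds. \qed

\head{Scattering of a single mode}
The modes of the displaced guide are
\[
\Phi=e^{ipx}\sin[\kappa_n(z-a)]\,1_{z>a},\qquad
\kappa_n=\frac{\pi n}{1-a},\qquad K_a\Phi=\frac\Phi\mu,\qquad
\mu=p^2+\kappa_n^2 .
\]
Call a mode \textit{low} if $p^2$ and $\kappa_n^2$ are at most $2(k^2+1)$. The
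perturbation that we must control is $T=\chi(K-K_a)\chi$. In the next lemma a
prime labels a second mode, and $(\cdot,\cdot)$ is the scalar product.

\begin{lemma}\label{L4}
For low modes $\Phi,\Phi'$ and $q=4\Lambda$,
\[
\big\|\,\|T\Phi\|\,\big\|_q^2\le C\Lambda L\epsilon_0,\qquad
\|(\Phi',T\Phi)\|_q^2\le CL\epsilon_0 .
\]
\end{lemma}

\pf Put $D=(K-K_a)\Phi$. Since $1-\chi\le e^{x-L}+e^{-x-L}$, Eq.~(\ref{flat})
shows that $T\Phi-\chi D$ is $O(h)$ in both $L^1$ and $L^2$. By
Eq.~(\ref{par}) we may replace $T\Phi$ by $\chi D$.

Let $\psi(z)=\sin[\kappa_n(z-a)]/(z-a)$ and $\Psi=e^{ipx}\psi$. The product
$\Psi U$ vanishes exactly on both walls. The function $E=(z-a)\Psi-\Phi$ is
$O(h)$ and is supported in $-h\le z\le a$. Define $\rho=\Psi U-\mu K\Phi$. Then
\begin{align}
\mu D&=E-\Psi w-\rho,\label{D}\\
-\Delta\rho&=\mathcal R:=2\nabla\Psi\cdot\nabla w+w\Delta\Psi+\mu E
=2\nabla\cdot(w\nabla\Psi)-w\Delta\Psi+\mu E,\label{R}
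\end{align}
the second line holding inside the guide. Test it with $e^{-|x|/L}\bar\rho$ and
use Poincar\'e's inequality in $z$:
\begin{equation}
\int e^{-|x|/L}\big(|\nabla\rho|^2+|\rho|^2\big)\le
C\int e^{-|x|/L}\big(w^2+|E|^2\big).
\label{energy}
\end{equation}
The layer $z<4h$ contributes $O(Lh^3)$ to the right side. Above it we use
Lemma~\ref{L3} and $\int_{4h}^1dz/z\le\Lambda$. The right side therefore has
mean $O(L\epsilon_0)$ and $\|\cdot\|_{q/2}$ norm $O(\Lambda L\epsilon_0)$. With
Eq.~(\ref{D}) this proves the first bound.

For the second bound, Lemma~\ref{L3} controls the fluctuation of
$(\Phi',\chi D)$. It remains to show that its mean is $O(L\epsilon_0)$. Write
$[g_1,g_2]=\av{\int\bar g_1g_2\,dz}$. Since $e^{-ipx}D$ is stationary, it is
enough to prove $[\Phi',D]=O(\epsilon_0)$ when $p'=p$. All the products below
are then stationary, so integration by parts in $x$ leaves no boundary terms.

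The supports of $\Phi'$ and $E$ do not overlap. Also $[\Phi',\Psi w]=O(h^3)$,
because $\av w=0$ for $z>h$. For the last term of Eq.~(\ref{D}),
\[
\mu'[\Phi',\rho]=[\nabla(\Psi'U-\rho'),\nabla\rho]
=[\Psi'U,\mathcal R]+O(\epsilon_0)
\]
by Eq.~(\ref{energy}). The part of $\mathcal R$ containing $E$ contributes
$O(h^3)$. Put $N(z)=\av{(z-a)w-w^2/2}$. From $U=z-a-w$ we get
\[
\av{Uw_x}=0,\qquad\av{Uw_z}=N_z-\av w,\qquad
\int\big(|N|+|\av{Uw}|\big)dz\le C\epsilon_0 .
\]
The only term left to estimate is $2\int\psi'\psi_z(N_z-\av w)\,dz$. Here
$\psi_z=O(|z-a|)$, so the part with $\av w$ is $O(h^3)$. Integrate the other
part by parts. The boundary term vanishes at $z=1$, where $\psi'=0$, and is
$O(h^3)$ at $z=-h$. The remaining integral is $O(\epsilon_0)$. \qed

\head{Multiple scattering}
We now sum all orders in $T$. Let $B=|1-\lambda K_a|^{-1/2}$, and let $P$
project onto the low modes. Then $\|B(1-P)\|^2\le2$ and $\|B\|^2\le C/\alpha$.
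Since $k$ stays away from the cutoffs $\kappa_n$,
\begin{equation}
\sum_n\int_{\rm low}\frac{dp}{|1-\lambda/\mu|}\le C\ln\frac1\alpha\le C\Lambda .
\label{log}
\end{equation}
As $|(\Phi,J)|\le C$, this gives $\|BJ\|^2\le C\Lambda$. In terms of
Hilbert--Schmidt norms,
\[
\beta:=\|BTB\|\le\|BPTPB\|_{\rm HS}+2\sqrt2\,\|TPB\|_{\rm HS}+2\|T\|.
\]
The squares of these two norms are integrals of $|(\Phi',T\Phi)|^2$ and
$\|T\Phi\|^2$ against the weight in Eq.~(\ref{log}), taken twice and once
respectively. Lemma~\ref{L4} and Minkowski's inequality yield
\begin{equation}
\|\beta\|_{4\Lambda}^2\le C\Lambda^2L\epsilon_0
\le C\Lambda^{-3/2}\epsilon/\alpha .
\label{beta}
\end{equation}
For small $\zeta_0$, Markov's inequality gives $|\lambda|\beta\le1/2$ outside an
event of probability $e^{-4\Lambda}$. We can write
$1-\lambda(K_a+T)=B^{-1}(V-\lambda BTB)B^{-1}$ with $V$ unitary. When
$|\lambda|\beta\le1/2$, the Neumann series gives
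\begin{equation}
\big\|[1-\lambda(K_a+T)]^{-1}J-[1-\lambda K_a]^{-1}J\big\|^2
\le C\beta^2\Lambda/\alpha .
\label{Neu}
\end{equation}

The second vector on the left equals $J+\lambda u_a$. We claim that the first
is $J+\lambda u+O(e^{-5\Lambda})$ whenever $\xi=f$ on $[-L,L]$. Let
$g=e^\phi u$ with $\phi=c\alpha\min\{|x|,L\}$, and test Eq.~(\ref{Helm}) with
$e^{2\phi}\bar u$. The real and imaginary parts give
\[
\|\nabla g\|\le C(\|g\|+1),\qquad
\alpha\|g\|^2\le2c\alpha\|g\|\|\nabla g\|+C\|g\|.
\]
For small $c$ we conclude that $\|g\|+\|\nabla g\|\le C/\alpha$.

Cut $u$ off smoothly between $|x|=L/4$ and $|x|=L/2$, and call the result
$\tilde u$. It satisfies the boundary conditions of the clipped guide. Both
$u-\tilde u$ and $(1-\lambda K)(J+\lambda\tilde u)-J$ have norm
$O(\alpha^{-1}e^{-c\alpha L/4})$. Replacing $K$ by $K_a+T$ in the latter costs
$O(\alpha^{-1}e^{-L/2})$, since $e^{\pm x}K_{-h}e^{\mp x}$ is bounded. Finally,
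$K_a+T$ is self-adjoint, so $\|[1-\lambda(K_a+T)]^{-1}\|\le C/\alpha$. A large
enough $C_1$ proves the claim.

On the exceptional events we use $\|u-u_a\|\le2/\alpha$.
Equations~(\ref{clip}), (\ref{beta}) and (\ref{Neu}) then give
$\av{\|u-u_a\|^2}\le C(\epsilon+e^{-4\Lambda})/\alpha^2$. The resolvent identity
gives $\|u_a-u_\ell\|\le C\alpha^{-2}|a-\ell|$. In view of Eqs.~(\ref{par}) and
(\ref{clip}), Theorem~\ref{T1} is proved. \qed

The theorem fixes the spectrum in the following sense. Suppose
$\epsilon\ll\zeta$, choose a source that excites the $n$-th propagating mode,
and let $\alpha=M\epsilon$ with a large constant $M$. On $x>1$ the amplitude of
this mode in $\av u$ is a multiple of $e^{ip_nx}$, where
$p_n^2=\lambda-[\pi n/(1-\ell)]^2$, with relative $L^2$ error $O(M^{-1/2})$.
Let a multiple of $e^{ipx}$ describe the same amplitude with relative error at
most $1/4$. The normalized overlap of the two exponentials is
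$2({\rm Im}\,p\;{\rm Im}\,p_n)^{1/2}/|p-\bar p_n|$, and it must exceed $1/2$.
Since ${\rm Im}\,p\le|p-\bar p_n|$, this forces
$|p-\bar p_n|\le16\,{\rm Im}\,p_n=O(\epsilon)$.

Write $p=k_n+\gamma_n+i/(2L_n)+i\alpha/(2k_n)$, with $L_n$ the attenuation
length due to roughness. Every such description of the coherent wave must have
\begin{equation}
\gamma_n=\sqrt{k^2-\Big(\frac{\pi n}{1-\ell}\Big)^2}-k_n+O(\epsilon),
\qquad L_n^{-1}=O(\epsilon).
\label{spec}
\end{equation}
When also $\epsilon\ll\ell$, restoring $d$ gives the formula that replaces
Eq.~(\ref{MMlaw}):
\begin{equation}
\gamma_n\simeq-\zeta\,F(\zeta/R_c)\,\frac{(\pi n/d)^2}{k_nd}.
\label{law}
\end{equation}
Here and below $\simeq$ means that the ratio tends to one.

\head{Analysis of gentle walls}
By Eq.~(\ref{ell}), $F$ is non-decreasing. Since $\av{\eta(0)}=0$,
\[
sF(s)=\Big\langle\sup_x\,[s\eta_0(x)-m(x)]\Big\rangle .
\]
This supremum is non-negative, and Eq.~(\ref{low}) shows that $F>0$.

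\begin{theorem}\label{T2}
As $s\to0$,
\begin{equation}
F(s)\simeq
\begin{cases}
\displaystyle\frac{2s}\pi\int_0^\infty\frac{1-\W(x)}{x^2}\,dx,&H>1/2,\\[3mm]
(4/\pi)\,s\ln(1/s),&H=1/2,\\[1mm]
c_H\,s^{H/(1-H)},&H<1/2.
\end{cases}
\label{small}
\end{equation}
Here $c_H=\av{S[\mathcal B_H]}\in(0,\infty)$, where $\mathcal B_H$ is a
fractional Brownian motion with variance $2|x|^{2H}$.
\end{theorem}

The first line is the familiar second-order displacement (cf.~\cite{VR}). Its
integral diverges for $H\le1/2$.

\medskip
\pf Let $H<1/2$ and $\tau=s^{1/(1-H)}$. Scaling gives
$sF(s)=\tau\av{S[f_\tau]}$ with $f_\tau(x)=\tau^{-H}\eta_0(\tau x)$. The
increments of $f_\tau$ have variance at most $C|x-x'|^{2H}$, tending to
$2|x-x'|^{2H}$. So $f_\tau\to\mathcal B_H$ in law, locally uniformly. The moment
bound (\ref{max}) gives $\av{S_r[f_\tau]}\to\av{S_r[\mathcal B_H]}$ for each
$r$. By Eq.~(\ref{tail}) the remainder is $O(r^{2H-1})$ uniformly in $\tau$.
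This proves the third line and the finiteness of $c_H$. Positivity follows from
Eq.~(\ref{low}).

Now let $H\ge1/2$. Put
\[
r=s^2\ln(1/s),\qquad\J=\frac2\pi\int_r^\infty\frac{1-\W(x)}{x^2}\,dx .
\]
Then $sr^{H-1}\to0$ and $sr^H=o(s^2\J)$. Moreover,
\begin{equation}
\int_r^\infty\frac{\varrho(x)^2}{x^2}dx\le C\J,\qquad
\int_r^\infty\frac{\varrho(x)^3}{x^3}dx\le Cr^{H-1}\J .
\label{ints}
\end{equation}
Both remaining cases follow if we show that $sF(s)\simeq s^2\J$.

For the upper bound, the region $|x|\le r$ contributes at most $Csr^H$. Divide
the rest into intervals $I=\pm[t,(1+\theta)t]$ with a small fixed $\theta$. Let
$M_I=(\max_I\eta_0)_+$. For $x\in I$ we have $\av{\eta_0(x)_+^2}=1-\W(x)$, so
Eq.~(\ref{max}) gives
$\av{M_I^2}\le1-\W(x)+C\varrho(\theta|x|)\varrho(|x|)$. Integrating
Eq.~(\ref{up}) with $\delta=\theta^2t$ yields
\[
\av{(sM_I-m_I)_+}\le(1+C\theta)
\Big[\frac{s^2}\pi\av{M_I^2}+\frac{Cs^3\varrho(t)^3}{\theta^2t}\Big]
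\int_I\frac{dx}{x^2}.
\]
By Eq.~(\ref{ints}) the cubic terms sum to $o(s^2\J)$. The quantity
$\J^{-1}\int_r^\infty\varrho(\theta x)\varrho(x)x^{-2}dx$ tends to zero with
$\theta$, uniformly in $r\le1$. To see this, use
$\varrho(\theta x)\le C\theta^H\varrho(x)$ for $x\le1$ and dominated convergence
for $x>1$. Hence $\limsup F(s)/(s\J)\le1$.

For the lower bound, apply Eq.~(\ref{low}) with $g=s\eta_0-y$ and integrate over
$y>0$:
\[
sF(s)\ge\Big\langle\int_0^\infty\big(1-e^{-n(y)}\big)dy\Big\rangle,\qquad
n(y)=\frac2\pi\int_{|x|\ge r}\arctan\frac{(s\eta_0-y)_+}{|x|}\,\frac{dx}{|x|}.
\]
Let $n_1\ge n$ be the same integral with the arctangent replaced by its
argument. Then $1-e^{-n(y)}\ge n(y)-n_1(0)n_1(y)/2$, and
$\av{\int n_1dy}=s^2\J$. Since $\arctan t\ge t-t^2$, Eq.~(\ref{ints}) gives
$\av{\int(n_1-n)dy}=o(s^2\J)$. Minkowski's inequality gives
$\|\int n_1dy\|_2\le Cs^2\J$ and
$\|n_1(0)\|_2\le Cs\int_r^\infty\varrho(x)x^{-2}dx\to0$. The product term is
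therefore $o(s^2\J)$ as well. \qed

We draw four conclusions.

1. At fixed slope the shift is linear in $\zeta$, with the coefficient $-F(s)$.
It is negative, so the roughness raises the phase velocity. The error in
Eq.~(\ref{spec}) is then only $O(\zeta^3\Lambda^6)$.

2. At fixed $R_c$ we have $\gamma_n=o(\zeta)$ for every correlator (\ref{W}).
For $H\ge1/2$, which includes all smooth walls,
$\gamma_n=O(\zeta^2\Lambda^6)$. The square-root singularity of
Ref.~\cite{MM} is therefore absent from the boundary value problem.

3. A different singularity is present for $H<1/2$. At fixed $R_c$,
\[
\gamma_n\simeq-c_H\big(\zeta/R_c^H\big)^{1/(1-H)}\,\frac{(\pi n/d)^2}{k_nd}.
\]
The exponent takes every value strictly between $1$ and $2$, and $c_H$ depends
on the correlator only through $H$.

4. Whenever Eq.~(\ref{law}) applies, the shift dominates the attenuation, as
Ref.~\cite{MM} anticipated. It does not randomize the signal, however.
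Equation~(\ref{main}) compares the unaveraged field with a deterministic one,
so typical samples acquire the same phase.

\head{Analysis of steep walls}
For large $s$ the path touches only the highest peaks. We use Pickands'
theorem~\cite{LLR}. Let $\mathcal H_{2H}$ be the Pickands constant
($\mathcal H_1=1$, $\mathcal H_2=\pi^{-1/2}$), and put
$\nu(v)=\mathcal H_{2H}v^{1/H-1}e^{-v^2/2}/\sqrt{2\pi}$. Under Eq.~(\ref{W}), as
$v\to\infty$,
\begin{equation}
\Pr\Big(\max_{[0,1]}\eta>v\Big)\simeq\nu(v),\qquad
\Pr\Big(\max_{[0,R]}\eta\le v\Big)\to e^{-t}\quad\text{if }R\nu(v)\to t>0.
\label{Pick}
\end{equation}

\begin{theorem}\label{T3}
Let $b=\sqrt{2\ln s}$. As $s\to\infty$,
\begin{equation}
F(s)=b+\frac1b\Big[\Big(\frac1H-2\Big)\ln b
+\ln\frac{\mathcal H_{2H}}{\sqrt{2\pi}}+c_*+o(1)\Big].
\label{steep}
\end{equation}
The constant $c_*=\gamma_E+\av{\ln\int e^{-m(x)}dx}$, where $\gamma_E$ is
Euler's constant, is finite and does not depend on $\W$.
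\end{theorem}

\pf Let $v$ be the large root of $s\nu(v)=v$. Put $R=1/\nu(v)$ and
$\Gamma(x)=v[\eta(Rx)-v]$. Scaling gives $F(s)=v+\av{S[\Gamma]}/v$. The
expansion of $v$ produces all terms of Eq.~(\ref{steep}) except $c_*$. We must
show that $\av{S[\Gamma]}\to c_*$.

By Eq.~(\ref{Pick}), $\Pr(\max_I\Gamma\le t)\to\exp(-|I|e^{-t})$ for every
interval $I$. The maxima over finitely many disjoint intervals are
asymptotically independent. To check this, first leave small gaps between the
intervals. Correlations of $\eta(Rx)$ across a gap are then at most
$\delta=O(1/R)$ in modulus. Let $\hat\eta$ consist of independent copies of
$\eta$ on the dilated intervals, and let $g$ be an independent standard normal
variable. The covariance of $\sqrt{1-\delta}\,\hat\eta+\sqrt\delta\,g$ dominates
that of $\eta$, and the same holds with $\eta$ and $\hat\eta$ exchanged. Since
$v^2\delta\to0$, Slepian's inequality~\cite{LLR} gives independence in the
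limit. The one-interval law lets us close the gaps.

The envelope $m$ is locally bounded and lower semicontinuous. It is continuous
at every $x$ that is not a local extreme value of $X$, and those values form a
countable set. So $m$ is locally Riemann integrable. Approximating it from
both sides by step functions, we find
\begin{equation}
\Pr\big(S_r[\Gamma]\le t\mid m\big)\to
\exp\Big(-e^{-t}\int_{-r}^re^{-m(x)}dx\Big).
\label{Gum}
\end{equation}

Next we bound the upper tail. For large $v$, the first part of
Eq.~(\ref{Pick}) gives $\Pr(\max_I\Gamma>t)\le Ce^{-t/2}$ for all $t$ and all
$I=[j,j+1]$. Equation~(\ref{up}) with $\delta=1$ gives
$\av{e^{-m_I/2}}\le C/(1+j^2)$. Hence
\[
\Pr\Big(\max_I(\Gamma-m)>t\Big)\le\frac{Ce^{-t/2}}{1+j^2}.
\]
We may thus let $r\to\infty$ in Eq.~(\ref{Gum}). We also see that
$S[\Gamma]_+$ is uniformly integrable and that $\av{\int e^{-m}dx}<\infty$.

For the lower tail, let $Z^*$ be the maximum of $Z_t$ from time zero until $X$
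leaves $(-1,1)$. It has all moments, and $m\le Z^*$ on $[0,1]$ or on $[-1,0]$.
This proves that $c_*$ is finite. It also reduces our task to bounding the
second moment of the negative part of $\max_{[0,1]}\Gamma$.

Let $0\le t\le v^2/2$ and $v_1=v-t/v$. The interval $[0,R]$ contains
$n\ge ce^{t/2}-1$ blocks of length $1/\nu(v_1)$, separated by gaps of that
length. By Eq.~(\ref{Pick}), $\eta$ stays below $v_1$ on a given block with
probability at most $1/2$. Correlations between blocks are at most
$\delta=Ce^{-v^2/9}$. The same Slepian comparison gives
\[
\Pr\Big(\max_{[0,1]}\Gamma\le-t-2\Big)\le2^{-n}+\Pr(\sqrt\delta\,g\le-1/v)
\le2^{1-ce^{t/2}}+e^{-v^2}.
\]
Values below $-v^2/2-2$ contribute $o(1)$ to the second moment. This follows
from the same bound, the inequality $\max_{[0,1]}\Gamma\ge v[\eta(0)-v]$, and
Cauchy--Schwarz.

So $S[\Gamma]$ is uniformly integrable. It converges in law to
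$\ln\int e^{-m}dx$ plus an independent standard Gumbel variable, whose mean is
$\gamma_E$. \qed

Two further conclusions follow.

1. The coefficient in Eq.~(\ref{law}) does not saturate at steep slopes. It
grows as $\sqrt{2\ln(\zeta/R_c)}$. Together with Theorem~\ref{T2}, this shows
that it runs from zero to infinity.

2. This regime lies within the scope of Theorem~\ref{T1}. For example, if
$R_c=\zeta^{1+\theta}$ with any fixed $\theta>0$, then
$\ell\simeq\zeta\sqrt{2\theta\ln(1/\zeta)}$ and $\epsilon=O(\zeta^3\Lambda^6)$.
Every term of Eq.~(\ref{steep}) is then resolved in the spectrum.

We have treated small heights at a fixed frequency away from the cutoffs; the
case $k\zeta\gtrsim1$ is not covered. The attenuation rate has been bounded
rather than calculated. For $\zeta\ll R_c\lesssim1/k$ the bound agrees, up to
logarithms, with the perturbative rate of order $\zeta^2R_c$~\cite{BF}. For
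$H\ge1/2$ at fixed $R_c$ the shift itself is smaller than our error term, so
there Eq.~(\ref{spec}) gives only the upper bound stated above.

\end{document}
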